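\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\conv}{conv}
\def\<{\langle}
\def\>{\rangle}

\title[Integer realizations of uniform polytopes]{Integer Realizations of Uniform Polytopes and the Bipyramidal 720-Cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the bipyramidal $720$-cell can be realized with integer coordinates.
This answers a question of Ziegler, who proposed it as a candidate for a naturally
occurring non-rational polytope.

More generally, we prove that every convex uniform $4$-polytope, and every orbit polytope
of a finite reflection group in any dimension, is combinatorially equivalent to a polytope
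with integer vertices. For the rectified $600$-cell, which is dual to the $720$-cell, we give
explicit coordinates of absolute value at most $178$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A convex polytope is \emph{rational} if it is combinatorially equivalent to a polytope with
integer vertices. It follows from the proof of \emph{Steinitz's theorem}~\cite{SR} that all
$3$-polytopes are rational, and the size of the integers needed has been studied
extensively (see e.g.~\cite{DS,PW,RRS}). In higher dimensions integer coordinates need not exist
at all. Perles found a non-rational $8$-polytope (see~\cite{Gr}), and Richter-Gebert~\cite{R} found
non-rational $4$-polytopes.

These examples were designed to encode an irrational point configuration. In 2007,
Ziegler~\cite{Z} suggested that non-rational polytopes may also be found among the classical
ones, and posed a test case as one of four open problems. The \emph{rectified $600$-cell} is the
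convex hull of the edge midpoints of the regular $600$-cell. It has $720$ vertices, and its
facets are $600$ octahedra and $120$ icosahedra. Its dual is the \emph{bipyramidal
$720$-cell}~\cite{EKZ,Ge}. Is this polytope rational? The following special case of our main
result (Theorem~\ref{t:main}) gives the answer.

\begin{cor}\label{c:720}
The bipyramidal $720$-cell and the rectified $600$-cell are rational.
\end{cor}

In fact, the rectified $600$-cell fits in a $357\times357\times357\times357$ integer grid
(Theorem~\ref{t:explicit}).

Our main application rules out a whole family of classical candidates. A polytope is
\emph{Wythoffian} if it is the convex hull of an orbit of a finite reflection group. A convex
polytope is \emph{uniform} if it is a regular polygon, or if it is vertex-transitive and has
uniform facets.

\begin{cor}\label{c:uniform}
All Wythoffian polytopes, in every dimension, and all uniform $4$-polytopes are rational.
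So are their duals.
\end{cor}

\medskip

The usual way to make a polytope rational is to order its vertices and facets so that each is
incident to few earlier ones, and to move them to rational position one at a time. In $\R^4$ this
allows four earlier incidences. In the rectified $600$-cell every vertex lies on seven facets and
every facet has at least six vertices, so no such order exists.

We get around this by keeping part of the symmetry. The symmetry group of the $600$-cell has
order $14400$ and is not defined over~$\Q$. However, it has a subgroup $G$ of order $576$ which
consists of rational matrices. We find two $G$-orbits of facets such that every vertex lies on
exactly four facets from these orbits. Their hyperplanes can be perturbed freely in a
$G$-symmetric way, and they determine the vertices. All other facets then stay flat because of
their own symmetry. The rectified $120$-cell needs a different argument, based on rigidity. The
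remaining difficult cases are Minkowski sums, which we assemble from the perturbed summands.

The model for this approach is the classical deformation of the regular dodecahedron into rational
pyritohedra. The group $G$ is classical as well: it is the symmetry group of Gosset's snub
$24$-cell (see~\cite[Ch.~VIII]{C}).

\smallskip

The paper is organized as follows. Section~\ref{s:def} contains definitions and three
perturbation lemmas. In Section~\ref{s:orbits} we describe the action of $G$ on the $600$-cell.
The two rectified polytopes are treated in Section~\ref{s:rect}, which is the core of the proof.
In Section~\ref{s:main} we prove Theorem~\ref{t:main} and deduce Corollary~\ref{c:uniform}.
Section~\ref{s:fin} has final remarks.

\bigskip

\section{Definitions and basic results}\label{s:def}

\noindent
Let $P\subset\R^d$ be a $d$-polytope with the origin in its interior. We write $p_v$ for the
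position of a vertex~$v$. The \emph{normal} of a facet $F$ is the vector $n_F$ such that
$\<n_F,x\>=1$ on~$F$. The normals are the vertices of the polar polytope, so $P$ is rational
if and only if its dual is. The next lemma is standard; we include the proof for completeness.

\begin{lemma}\label{l:recog}
Suppose that vectors $p'_v, n'_F\in\R^d$ satisfy $\<n'_F,p'_v\>=1$ for $v\in F$, and
$\<n'_F,p'_v\><1$ for $v\notin F$. Then $p_v\mapsto p'_v$ is a combinatorial equivalence between
$P$ and $P'=\conv\{p'_v\}$. In particular, this conclusion holds if the $p'_v$ are sufficiently
close to the~$p_v$ and, for each facet~$F$, the points $p'_v$, $v\in F$, lie in a hyperplane.
\end{lemma}

\begin{proof}
Every proper face $E$ of $P$ is an intersection of facets. Hence $E'=\conv\{p'_v : v\in E\}$ is a
face of $P'$, and $E\mapsto E'$ is an order embedding. It takes complete flags to complete flags.
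In both face lattices an interval of length two has exactly two middle elements. So the set of
flags in the image is closed under changing one face. Any two flags of $P'$ are connected by such
changes, and therefore the embedding is onto.

In the second statement, the hyperplane of each facet is determined by $d$ affinely independent
vertices. Thus it is close to the original one, and the strict inequalities persist.
\end{proof}

Let $\Gamma$ be a finite group of orthogonal matrices with rational entries, and suppose that $P$
is $\Gamma$-invariant. A family of vectors indexed by faces is \emph{symmetric} if it is
$\Gamma$-equivariant. We say that $P$ is \emph{$\Gamma$-rational} if there are symmetric families of
rational points~$p'_v$, arbitrarily close to the $p_v$, which satisfy Lemma~\ref{l:recog}.

The following is a symmetric form of Steinitz's ordering argument~\cite{SR}. By an \emph{element} of
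$P$ we mean a vertex or a facet. Its \emph{vector} is its position or its normal, respectively.

\begin{lemma}\label{l:order}
Suppose that the $\Gamma$-orbits of elements of $P$ can be ordered so that, for each element~$w$,
the incident elements in earlier orbits have linearly independent vectors. Then $P$ is
$\Gamma$-rational.
\end{lemma}

\begin{proof}
We perturb one orbit at a time. Let $w$ represent the next orbit. Its incidences with the elements
already perturbed are independent linear equations with rational coefficients. So they have a
rational solution close to the old vector of~$w$. The solution set is invariant under the
stabilizer of~$w$. Averaging over the stabilizer gives a rational solution which is fixed by it,
and is still close. Now extend this to the orbit of~$w$ by symmetry.
\end{proof}

Putting all facets first, we see that simple polytopes are $\Gamma$-rational, and that their new
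normals can be \emph{any} symmetric rational family close to the old one. Putting all vertices
first, we see that simplicial polytopes are $\Gamma$-rational.

\begin{lemma}\label{l:sum}
Let $P,Q$ be $\Gamma$-invariant $4$-polytopes. Suppose that every facet of $P+Q$ is a sum $E+F$ of
faces of $P$ and $Q$, such that either $\dim E+\dim F=3$, or $E$ and $F$ are parallel facets.
Suppose also that $P$ and $Q$ have arbitrarily close symmetric rational realizations in which these
pairs of facets remain parallel. Then $P+Q$ is $\Gamma$-rational.
\end{lemma}

\begin{proof}
Every vertex of $P+Q$ is uniquely a sum $p+q$ of vertices of $P$ and~$Q$. Move it to the sum $p'+q'$ of the
perturbed vertices. The vertices of the facet $E+F$ move into $E'+F'$, which has dimension at
most~$3$ in both cases. Now apply Lemma~\ref{l:recog}.
\end{proof}

\bigskip

\section{A rational symmetry group of the $600$-cell}\label{s:orbits}

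\subsection{The group}
Let $\vp=(1+\sqrt5)/2$ and $\psi=\vp-1=1/\vp$. We write points of $\R^4$ as $(x_0,x_1,x_2,x_3)$ and
identify them with quaternions. The vertex set of the regular $600$-cell $X$ is $A\cup B$, where
\begin{itemize}
\item $A$ consists of the $24$ points $(\pm1,\pm1,\pm1,\pm1)$ and the permutations of $(\pm2,0,0,0)$,
\item $B$ consists of the $96$ even permutations of $(\pm\vp,\pm1,\pm\psi,0)$.
\end{itemize}
Two vertices are adjacent when their inner product is $2\vp$. In particular, no two vertices of $A$
are adjacent. The polytope $X$ has $720$ edges, $1200$ triangles and $600$ tetrahedra. The
neighbors of a vertex form a regular icosahedron, its \emph{link}. The sets $\frac12A$ and
$\frac12(A\cup B)$ are groups under quaternion multiplication. For these facts see~\cite{C,CS}.

Let $G$ be the group of all maps
\[
x\mapsto uxw \quad\text{and}\quad x\mapsto u\bar x w, \qquad u,w\in \tfrac12 A.
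\]
It has order $576$ and preserves both $A$ and $B$. Since it preserves $A$, its matrices have entries
in $\frac12\Z$. It contains the reflection in the hyperplane $v^\perp$ for every $v\in A$, and so all
sign changes. It also contains all even permutations of the coordinates. Thus $A$ and $B$ are the
two orbits of vertices. We fix the adjacent representatives
\[
a=(2,0,0,0),\qquad b=(\vp,1,\psi,0).
\]
From now on, ``symmetric'' refers to the group~$G$.

\subsection{The two links}
The stabilizer of $a$ has order $24$. It is generated by the sign changes and the cyclic shifts of
$x_1,x_2,x_3$. On the link of $a$ it has one orbit of vertices, two orbits of edges, and two orbits of
triangles, of sizes $8$ and~$12$. Each of the $8$ triangles is preserved by a rotation of order~$3$,
and no two of them share an edge. Hence the tetrahedra of $X$ with a vertex in $A$ form two orbits:
$192$ tetrahedra of \emph{type~$\alpha$} and $288$ of \emph{type~$\beta$}.

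The link of $b$ contains three vertices of $A$, namely $a$ and $(1,1,1,\pm1)$. Three pairwise
non-adjacent vertices of an icosahedron are the outer vertices of the three triangles adjacent to
some triangle. Along the axis through that triangle, the link of $b$ splits into four
\emph{layers} $L_1,L_2,L_3,L_4$ of three vertices each. Here $L_1$ is the triangle and $L_2\subset A$.
The stabilizer of $b$ has order~$6$ and acts faithfully on the link, so it is the full symmetry group of this picture.

Label each triangle of the link by the layers of its vertices. The orbits of triangles under the
stabilizer are
\[
111,\quad 112,\quad 123,\quad 234,\quad 344,\quad 444, \qquad\text{of sizes}\quad 1,\ 3,\ 6,\ 6,\ 3,\ 1.
\]
These triangles correspond to the tetrahedra of $X$ containing~$b$.

\begin{lemma}\label{l:orbits}
The group $G$ has four orbits $\alpha,\beta,\gamma,\delta$ of tetrahedra of~$X$, and at most five
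orbits of triangles. Every tetrahedron not of type $\beta$ is preserved by an element of order~$3$
which fixes a plane pointwise. The five tetrahedra around an edge from $b$ to $L_i$ have the
following types:
\begin{equation}\label{e:types}
L_1:\ \alpha\alpha\beta\beta\gamma,\qquad
L_2:\ \alpha\alpha\beta\beta\beta,\qquad
L_3:\ \alpha\alpha\beta\beta\gamma,\qquad
L_4:\ \beta\beta\gamma\gamma\delta.
\end{equation}
\end{lemma}

\begin{proof}
The vertex $b$ lies in $192\cdot3/96=6$ tetrahedra of type $\alpha$. Their label is therefore $123$
or~$234$. Two triangles labeled $234$ meet along each edge from $L_2$ to $L_4$, while two tetrahedra
of type $\alpha$ never share a triangle with a vertex in~$A$. So $123$ has type $\alpha$, and $112$,
$234$ have type~$\beta$.

Call a triangle of $X$ \emph{inner} if neither of its two tetrahedra has a vertex in~$A$. A
tetrahedron labeled $111$, $344$ or $444$ has $0$, $1$ or $3$ inner triangles through~$b$,
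respectively. A tetrahedron with two or three inner triangles would have a vertex on exactly two
of them, which is impossible. So a tetrahedron with all vertices in~$B$ has the labels
\[
(111,111,111,111),\qquad (111,344,344,344) \qquad\text{or}\qquad (444,444,444,444)
\]
at its four vertices. The label $344$ occurs only in the second pattern. Since $G$ is transitive on
the incident vertex--tetrahedron pairs with a given label, the label $111$ also occurs only in the
second pattern. This leaves two orbits: \emph{type~$\gamma$} with labels $111$ and $344$, and
\emph{type~$\delta$} with label~$444$. Both are preserved by the rotation of order $3$ in the
stabilizer of a suitable vertex, and so is type~$\alpha$. Such a rotation fixes the plane spanned by that vertex and the axis in its link.

The list~\eqref{e:types} is read off from the five triangles of the link around a vertex of~$L_i$.
Finally, the triangles with a vertex in $A$ form two orbits. The triangles opposite to such a vertex in
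a tetrahedron form at most two orbits. The remaining triangles are inner. They correspond to the
edges inside $L_4$, so they form one orbit.
\end{proof}

\bigskip

\section{The rectified polytopes}\label{s:rect}

\subsection{A rational rectified $600$-cell}
Let $P_1$ be the convex hull of the edge midpoints of~$X$. It has an icosahedral facet for each
vertex $v$ of~$X$, formed by the edges at~$v$, with normal parallel to~$v$. It has an octahedral facet
for each tetrahedron $T$ of~$X$, formed by the edges of~$T$, with normal parallel to the
center $c_T$ of~$T$.

\begin{thm}\label{t:600}
The rectified $600$-cell $P_1$ is $G$-rational.
\end{thm}

\begin{proof}
Call a facet \emph{free} if it comes from a vertex in $B$ or from a tetrahedron of type~$\beta$.
We claim that every vertex of $P_1$ lies on exactly four free facets, and that their normals are
linearly independent.

Consider an edge $vw$ of~$X$. The centers of the five tetrahedra around it form a regular pentagon.
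This pentagon is centered at a nonzero multiple of $v+w$, and is parallel to the plane
$\Pi=\{v,w\}^\perp$. If $v,w\in B$, then by~\eqref{e:types} exactly two of these tetrahedra have
type~$\beta$. The projections of their centers to $\Pi$ are not parallel, so together with $v$ and $w$
these centers span~$\R^4$. If $v\in A$ and $w\in B$, then exactly three of the tetrahedra have
type~$\beta$. Their centers span $\Pi\oplus\R(v+w)$, which does not contain~$w$. This proves the claim.

Replace the normals of the free facets by a close symmetric rational family. Move each vertex to the
intersection of its four free hyperplanes. The new vertices are rational, symmetric, and close to the
old ones. By Lemma~\ref{l:recog}, it remains to check that the other facets stay flat.

The twelve vertices of the icosahedron of $v\in A$ form one orbit of the stabilizer of~$v$. So they
still have the same inner product with~$v$.

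Now let $T$ be a tetrahedron of type $\alpha$, $\gamma$ or~$\delta$. By Lemma~\ref{l:orbits}, it is
preserved by an element $\rho$ of order $3$ with a fixed plane~$\Lambda$. The six edges of $T$ form two
orbits of~$\rho$. Every orbit of $\rho$ in $\R^4$ lies in a translate of the plane $\Lambda^\perp$. Thus the six
new vertices lie in two parallel planes, and hence in a hyperplane.
\end{proof}

Corollary~\ref{c:720} follows by clearing denominators and passing to the dual.

\subsection{The integer grid realization}
We now make the construction quantitative. The following proof can be checked independently of
Theorem~\ref{t:600}.

\begin{thm}\label{t:explicit}
The convex hull of the $G$-orbits of the points
\[
p=(89,25,16,0),\qquad q=(80,49,0,0),\qquad r=(80,40,15,25)
\]
is combinatorially equivalent to the rectified $600$-cell. After scaling by $2$, its vertices lie
in $\{-178,\dots,178\}^4$.
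\end{thm}

\begin{proof}
Let $s=40\psi$. We scale $P_1$ so that the edge $vw$ gives the vertex $s(v+w)$. All vertices then
have norm less than~$95$.

In the link of $b$ we have $(\vp,1,-\psi,0)\in L_4$, $(\vp,\psi,0,1)\in L_3$ and $(\vp,0,1,\psi)\in L_1$.
A cyclic shift of $x_1,x_2,x_3$ takes the edge from $b$ to the second of these points to the edge from
the third to~$b$. So there are three orbits of edges, of sizes $288$, $144$ and~$288$. We move their
representatives as follows.
\[
\begin{array}{l|l|c|l}
\text{edge from $b$ to} & \text{old vertex (rounded)} & \text{new} & \text{fixed space of the stabilizer}\\ \hline
a & (89.44,\ 24.72,\ 15.28,\ 0) & p & x_3=0\\
(\vp,1,-\psi,0) & (80,\ 49.44,\ 0,\ 0) & q & x_2=x_3=0\\
(\vp,\psi,0,1) & (80,\ 40,\ 15.28,\ 24.72) & r & x_0=x_1+x_2+x_3
\end{array}
\]
The stabilizers have orders $2$, $4$, $2$, so they are generated by the reflections in the hyperplanes listed.
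They fix the new points. We thus obtain a symmetric family in which every vertex has moved by less
than~$1$.

The next table has one facet from each orbit. It gives the direction of the old normal, and a
new hyperplane $\<m,x\>=h$.
\[
\begin{array}{c|l|l|r|l}
\text{facet} & \text{old direction} & m & h & \text{new vertices}\\ \hline
a & (1,0,0,0) & (1,0,0,0) & 89 & p\\
b & (\vp,1,\psi,0) & (8,5,3,0) & 885 & p,\ q,\ r,\ (80,25,40,15)\\
\alpha & (\vp^3,1,1,1) & (13,3,3,3) & 1280 & p,\ r\\
\beta & (\vp^4,\vp^2,0,1) & (200,75,0,27) & 19675 & p,\ q,\ r,\ (89,16,0,25)\\
\gamma & (\vp^2+1,\vp^2,0,1) & (34,25,0,9) & 3945 & q,\ r\\
\delta & (1,1,0,0) & (1,1,0,0) & 129 & q
\end{array}
\]
The tetrahedron of type $\alpha$ has vertices $a$, $b$, $(\vp,\psi,0,1)$, $(\vp,0,1,\psi)$. The other three
contain the edge $(\vp,1,\pm\psi,0)$. Their remaining vertices are the consecutive pairs in the
sequence $a$, $(\vp,\psi,0,1)$, $(1,\vp,0,\psi)$, $(1,\vp,0,-\psi)$.

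In the four middle rows, the stabilizer of the facet has fixed space
\[
\{x_0=x_1+x_2,\ x_3=0\},\quad \{x_1=x_2=x_3\},\quad \{x_2=0\},\quad \{x_0=x_1+x_3,\ x_2=0\},
\]
respectively. So in every row the stabilizer fixes~$m$. The last column contains one vertex of the facet
from each orbit of the stabilizer, and these satisfy $\<m,x\>=h$. Thus all incidences hold.

It remains to check the strict inequalities. Let $u$ be the old unit normal of a facet, let $x$ be an
old vertex on it, and let $y$ be an old vertex not on it. The two largest values of $x_0$ on $A\cup B$ are $2$
and~$\vp$. The two largest values of $x_0+x_1$ are $\vp+1$ and $\vp+\psi$. In both cases the
difference is $\psi^2$. It follows that
\[
\<u,x-y\>\ \ge\ s\psi^2/\sqrt2\ >\ 6.6.
\]
Let $u'=m/\|m\|$. In the six rows, $\|u'-u\|$ is at most $0$, $0.008$, $0.008$, $0.012$, $0.013$
and~$0$, respectively. Therefore the new vertices $x',y'$ satisfy
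\[
\<u',x'-y'\>\ >\ 6.6-0.013\cdot190-2\ >\ 0,
\]
and Lemma~\ref{l:recog} applies. The new vertices lie in $\frac12\Z^4$. By the first row of the
table and symmetry, their coordinates have absolute value at most~$89$.
\end{proof}

\subsection{The rectified $120$-cell}
Let $P_2$ be the convex hull of the centers of the triangles of~$X$. It has a facet for each vertex
$v$ of~$X$, formed by the $30$ triangles at~$v$. It also has a tetrahedral facet for each tetrahedron~$T$ of~$X$.
The normals are again parallel to $v$ and to~$c_T$. For the Minkowski sums in the next section we need to
prescribe the directions of these normals. This is a nontrivial requirement, since every vertex of $P_2$
lies on five facets.

\begin{thm}\label{t:120}
Let $(m_F)$ be a symmetric family of rational vectors, sufficiently close to the normals
$(n_F)$ of~$P_2$. Then $P_2$ has a symmetric rational realization in which the normal of each
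facet $F$ is parallel to~$m_F$. This realization tends to $P_2$ as $(m_F)\to(n_F)$.
\end{thm}

\begin{proof}
We look for hyperplanes $\<m_F,x\>=h_F$, where $h_F$ depends only on the orbit of~$F$. By
Lemma~\ref{l:orbits} there are $2+4=6$ unknowns. For each triangle $t$ of $X$, five of these
hyperplanes must have a common point~$x_t$. Their normals span $\R^4$, so this is the vanishing of one
$5\times5$ determinant. This is a homogeneous linear equation in the~$h_F$, whose coefficients
are polynomials in the~$m_F$. Triangles in the same orbit give equivalent equations. So by
Lemma~\ref{l:orbits} we have at most five equations in six unknowns.

We claim that for $m_F=n_F$ the only solutions are the constant ones. Take a solution, and let
$(x_t)$ be the corresponding symmetric family of points. Write $p_t$ for the vertices of~$P_2$.
Let $t,t'$ be two triangles of a tetrahedron~$T$, with common edge~$vw$. Both $x_t-x_{t'}$ and
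$p_t-p_{t'}$ are orthogonal to the independent vectors $v,w,c_T$, so they are parallel. A triangle
is determined up to translation and scaling by the directions of its sides. Hence there is a number
$\lambda_T$ such that
\[
x_t-x_{t'}=\lambda_T\,(p_t-p_{t'})\qquad\text{for all triangles } t,t'\subset T.
\]
By symmetry, $\lambda_T$ depends only on the type of~$T$.

The five triangles around an edge of $X$ give a regular pentagon in~$P_2$. Its sides $e_1,\dots,e_5$
correspond to the five tetrahedra $T_1,\dots,T_5$ around that edge. We have
\[
e_1+\dots+e_5=0\qquad\text{and}\qquad \lambda_{T_1}e_1+\dots+\lambda_{T_5}e_5=0.
\]
Now use~\eqref{e:types}. No two sides of a regular pentagon add up to zero, so the edges to $L_2$ give
$\lambda_\alpha=\lambda_\beta$. The edges to $L_1$ then give $\lambda_\gamma=\lambda_\beta$, and the edges to
$L_4$ give $\lambda_\delta=\lambda_\beta$. Therefore $x_t=\lambda p_t+z$ for a single number $\lambda$
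and a single vector~$z$. Since $G$ contains $x\mapsto-x$, we have $z=0$. So $h_F=\lambda$ for all~$F$,
as claimed.

It follows that there are exactly five equations, and that they are independent for $m_F=n_F$. They
remain independent for all nearby~$(m_F)$. The solutions then form a rational line which depends
continuously on~$(m_F)$. Normalize one unknown to be~$1$. The points $x_t$ are now rational,
symmetric, and close to the~$p_t$, so Lemma~\ref{l:recog} completes the proof.
\end{proof}

\bigskip

\section{Wythoffian and uniform polytopes}\label{s:main}

\noindent
We recall the standard description of Wythoffian polytopes (see~\cite{M}). Let $W$ be an irreducible finite
reflection group with fundamental weights~$\omega_i$, indexed by the nodes of its Coxeter diagram.
Let $P_i=\conv(W\omega_i)$. Every orbit polytope of $W$, other than a point, is a Minkowski sum
\[
P_I=\sum_{i\in I}c_iP_i,\qquad c_i>0,
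\]
for a nonempty set $I$ of nodes. Its combinatorial type depends only on~$I$. Every facet normal is
parallel to a $W$-image of some~$\omega_j$. To find the dimension of the face of $P_I$ that maximizes
$\<\omega_j,\cdot\>$, delete $j$ from the diagram and add up the sizes of the components that meet~$I$.

The symmetry group of $X$ is the reflection group $H_4$. Its diagram is the path $0-1-2-3$, with
label $5$ on the last edge. We take for $\omega_i$ the center of the $i$-dimensional face in a flag
of~$X$. Then $P_0=X$, the polytopes $P_1$ and $P_2$ are as above, and $P_3$ is the $120$-cell.

\begin{thm}\label{t:main}
Every $4$-dimensional orbit polytope of $H_4$ is $G$-rational.
\end{thm}

\begin{proof}
There are $15$ sets~$I$, which we write without braces. Note that a positive multiple of a $G$-rational
polytope is $G$-rational, as the factor can be approximated by rational numbers.

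\smallskip
\noindent\textbf{Simple and simplicial cases.}
The polytope $P_0$ is simplicial. For $I=3$, $12$, $23$, $012$, $123$, $0123$, each vertex of $P_I$ lies
on four edges, so $P_I$ is simple. These seven cases follow from Lemma~\ref{l:order}.

\smallskip
\noindent\textbf{Rectifications and truncation.}
The cases $I=1$ and $I=2$ are Theorems~\ref{t:600} and~\ref{t:120}. The polytope $P_{01}$ is a
$600$-cell with disjoint caps cut off at its vertices. Perturb the $600$-cell and the cutting hyperplanes
symmetrically to rational position. The points where the edges meet these hyperplanes give the
required realization.

\smallskip
\noindent\textbf{Minkowski sums.}
We write the last five polytopes, with suitably scaled summands, as
\[
P_0+P_3,\qquad P_1+P_3,\qquad P_{01}+P_3,\qquad P_0+P_2,\qquad P_0+P_{23},
\]
and apply Lemma~\ref{l:sum}. Consider a facet $E+F$ of such a sum $P_I+P_J$, with normal parallel
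to~$\omega_j$. Delete $j$ from the diagram. If no component meets both $I$ and~$J$, then
$\dim E+\dim F\le3$, and equality holds since $E+F$ is a facet.

For $P_0+P_3$ this is always the case, so there is nothing more to check.

For $P_1+P_3$ and $P_{01}+P_3$ the only exception is $j=0$, and then $E$ and $F$ are parallel facets.
Perturb the first summand as above. Since $P_3$ is simple, we can then perturb it so that each of
its facets stays parallel to the corresponding facet of the first summand.

For $P_0+P_2$ and $P_0+P_{23}$ the only exception is $j=3$, and again $E$ and $F$ are parallel facets.
Perturb $P_0$ first. We must then realize the second summand with prescribed directions for the
corresponding normals. For $P_{23}$ this is possible because it is simple. For $P_2$ it is possible
by Theorem~\ref{t:120}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:uniform}]
An orbit polytope of a reducible reflection group is a product of orbit polytopes of the irreducible
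factors. So we may assume that $W$ is irreducible. If its rank is at most~$3$, we use Steinitz's
theorem. If $W=H_4$, we use Theorem~\ref{t:main}. Every other $W$ is a Weyl group. In that case we take all
$c_i=1$, and the vertices of $P_I$ lie in the weight lattice.

By the classification of Conway and Guy~\cite{CG} (see also~\cite{Mo}), a uniform $4$-polytope is either
Wythoffian, a prism over a $3$-polytope, the snub $24$-cell, or the grand antiprism. Prisms are
rational by Steinitz's theorem. The last two polytopes are obtained from $X$ by deleting vertices, and
their facets other than tetrahedra have normals parallel to the deleted vertices. In the snub $24$-cell
$\conv(B)$, the vertex $b$ lies on three such facets, with normals parallel to $a$ and
$(1,1,1,\pm1)$. In the grand antiprism each vertex lies on two such facets. In both cases these normals are
linearly independent. So Lemma~\ref{l:order} applies, with the trivial group and the following
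order: the facets other than tetrahedra, then the vertices, then the tetrahedra.
\end{proof}

\bigskip

\section{Final remarks and open problems}\label{s:fin}

\subsection{}
This paper concerns the existence of integer realizations. It does not resolve the Quantitative
Steinitz Problem studied by Pak and Wilson~\cite{PW}, which asks for the grid size needed for
$3$-polytopes, and it does not improve the bounds in~\cite{PW,RRS}. That problem is the first
on Ziegler's list~\cite{Z}, and the $720$-cell is the second.

\subsection{}
In dimension three, symmetry is never an obstacle: for every finite group $\Gamma$ of rational orthogonal matrices,
every $\Gamma$-invariant $3$-polytope is $\Gamma$-rational. Indeed, the vertex--facet incidence graph is
planar and bipartite. So every nonempty $\Gamma$-invariant subgraph has an orbit of elements of degree at
most~$3$. Remove such orbits one by one, and list them in reverse. Any three vertices of a facet are linearly
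independent, as are the normals of any three facets at a vertex. Thus Lemma~\ref{l:order} applies.

\subsection{}
In Theorem~\ref{t:600}, the normals of the two free orbits range over subspaces of dimensions $2$
and~$3$. So the $G$-symmetric realizations near the uniform one form, up to scaling, a rationally
parametrized family of dimension~$4$. We did not try to minimize the coordinates in
Theorem~\ref{t:explicit}. It would be interesting to know the smallest grid for the rectified
$600$-cell, and for the $720$-cell itself.

\subsection{}
Ziegler's broader question, whether non-rational polytopes arise naturally, remains open in
dimension four. In view of Corollary~\ref{c:uniform}, the next case to consider is that of orbit
polytopes of arbitrary finite subgroups of~$O(4)$. Is every vertex-transitive $4$-polytope rational?
Our method needs a large subgroup defined over~$\Q$, and most of these groups do not have one.

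\bigskip

\end{document}
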